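\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Uniqueness of the Infinite Cluster and the Growth Rate\\ for Multi-Type Additive Growth Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study additive particle systems with finitely many types and a transitive group of symmetries. Under irreducibility assumptions we show that if the exponential growth rate is zero, then any two surviving populations have a common descendant that also survives. For the contact process on a countable group this solves a problem posed by Swart in 2009. The infection rates may be asymmetric and of infinite range, and the process is not assumed to be supercritical. We also prove that the growth rate is continuous in the parameters of the model, which answers a question of Campailla and Swart. Examples show the scope of the hypotheses.
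\end{abstract}

\section{Introduction}

The graphical construction turns the contact process into an oriented percolation model in spacetime, so one can ask whether its infinite cluster is unique. For unoriented percolation on an amenable lattice, uniqueness is the theorem of Burton and Keane \cite{BK}. Oriented clusters do not partition spacetime, and their argument does not apply. Grimmett and Hiemer \cite{GH} gave the question a precise form: if two points each start an infinite path, is there a third point, reachable from both, that starts an infinite path? They proved that there is for directed percolation on $\mathbb{Z}^d$, using the block construction of \cite{BG}. A stronger statement is known for nearest-neighbour models in one dimension \cite{WZ}. Both results depend on the geometry of the lattice.\\

This question was the starting point of Swart's study \cite{Sw} of contact processes on general groups. He introduced the exponential growth rate $r$ of the expected number of infected sites, and described the size-biased law of a surviving process with $r=0$. He reports that he could not pass from that law to the law conditioned on survival, so that the statement of Grimmett and Hiemer remained open even on groups of subexponential growth. Problem 5 in \cite[Section 1.5]{Sw} asks for a uniqueness theorem under the assumption $r=0$. We prove such a theorem here.\\

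Our setting is that of Foxall \cite{Fox}, who extended the additive processes of Harris \cite{Ha} to systems with several types; see also \cite{SS}. The idea we take from \cite{Fox} is that an additive event is determined by what it does to single particles. The process is then a percolation model with coloured paths, in which particles interact only through crowding. As in the ordinary contact process, populations which keep away from each other are independent and their sizes add, and this drives the proof of uniqueness. The coloured paths let us settle a second problem about $r$, raised recently in \cite{CS}.\\

Let $S$ be a countable set of sites, let $o\in S$, and let $\Gamma$ be a group of permutations that acts transitively on $S$. The types form a finite lattice $F$ with join $\vee$, least element $0$ and greatest element $\top\neq0$. Configurations $\phi\in F^S$ are ordered and joined site by site. We write $|\phi|$ for the size of the support $\{x:\phi(x)\neq0\}$, and call $\phi$ \emph{finite} if $|\phi|<\infty$. A \emph{particle} is a pair $(x,a)$ with $a\neq0$. We identify it with the configuration $\delta_x(a)$ that equals $a$ at $x$ and $0$ elsewhere.\\

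A mapping $e:F^S\to F^S$ is \emph{local} if it reads and changes only finitely many sites. It is \emph{additive} if $e(\underline 0)=\underline 0$ and $e(\phi\vee\psi)=e(\phi)\vee e(\psi)$. We say that $e$ \emph{acts on} $(x,a)$ if $e(\delta_x(a))\neq\delta_x(a)$. An \emph{additive growth model} is a countable $\Gamma$-invariant family of local additive mappings, with $\Gamma$-invariant rates $c=(c_e)$ such that
\begin{equation}\label{B}
B=B(c):=\max_{a\neq0}\ \sum_{e\text{ acts on }(o,a)}c_e\,\bigl(1+|e(\delta_o(a))|\bigr)<\infty .
\end{equation}
Each mapping $e$ is applied at the times of an independent Poisson process of rate $c_e$. We write $\xi^\phi_t$ for the process started from a finite $\phi$, and use the same Poisson processes for every $\phi$. The process \emph{survives} if $\xi^\phi_t\neq\underline0$ for all $t$. The \emph{growth rate} is
\begin{equation}\label{r}
r=\lim_{t\to\infty}\frac1t\log m_t,\qquad\text{where }m_t=\EE\,\bigl|\xi_t^{\delta_o(\top)}\bigr| .
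\end{equation}
Survival is impossible if $r<0$. For finite-range models on a graph of subexponential growth we always have $r\leq0$ (Proposition \ref{subexp}).\\

Call two sites $x,y$ \emph{linked} if $x=y$, or if some mapping with positive rate acts both on a particle at $x$ and on a particle at $y$. We use the following hypotheses.
\begin{itemize}
\item[(L)] Each site is linked to finitely many sites.
\item[(I1)] For every $a\neq0$ and every finite $\chi$ there is $g\in\Gamma$ with $\PP(\xi_1^{\delta_o(a)}\geq g\chi)>0$.
\item[(I2)] For any two particles $\phi,\psi$ there is a particle $\omega$ with $\PP(\xi_1^\phi\geq\omega\text{ and }\xi^\psi_1\geq\omega)>0$.
\end{itemize}
Hypothesis (L) does not limit the range of infection, because an infection event acts only on the parent. The other two are irreducibility conditions, and they allow one-sided spread. We say that $\xi^\phi$ and $\xi^\psi$ \emph{merge} if there are a time $t$ and a particle $\omega$, with $\omega\leq\xi^\phi_t$ and $\omega\leq\xi_t^\psi$, such that the process restarted from $\omega$ at time $t$ survives. Our main result is the following.

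\begin{theorem}\label{thmunique}
Consider an additive growth model that satisfies (L), (I1) and (I2) and has $r\leq0$. For any finite $\phi$ and $\psi$, almost surely either one of $\xi^\phi,\xi^\psi$ dies out, or the two merge.
\end{theorem}

To state the case considered in \cite{Sw}, let $\Lambda$ be a countable group. In the $(\Lambda,a,\delta)$-contact process, infected sites recover at rate $\delta\geq0$ and $x$ infects $y$ at rate $a(x,y)$, where $a$ is left-invariant and $\sum_y a(o,y)<\infty$. As in \cite{Sw} we assume that
\begin{equation}\label{irr}
\begin{array}{l}
\text{any two sites can be infected, along chains of positive rates, from a common site,}\\
\text{and any two sites can infect a common site along such chains.}
\end{array}
\end{equation}
Write $u\to v$ if there is an infection path from $u$ to $v$ in $\Lambda\times\mathbb{R}$. Write $u\to\infty$ if an infinite path starts at $u$, and $-\infty\to u$ if one ends at $u$.

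\begin{theorem}\label{thmcp}
Suppose that the $(\Lambda,a,\delta)$-contact process satisfies \eqref{irr} and has $r=0$. Almost surely, the following statements hold for all $u,v\in\Lambda\times\mathbb{R}$.
\begin{enumerate}
\item If $u\to\infty$ and $v\to\infty$, there is $w$ with $u\to w$, $v\to w$ and $w\to\infty$.
\item If $-\infty\to u$ and $-\infty\to v$, there is $w$ with $-\infty\to w$, $w\to u$ and $w\to v$.
\end{enumerate}
\end{theorem}

The first statement is uniqueness in the sense of \cite{GH}. The second says that in the upper stationary process any two infected individuals have a common ancestor. We do not address the stronger one-dimensional statement of \cite{WZ}.\\

Both theorems come from a criterion for exponential growth. Call a tuple of configurations \emph{separated} if no site in the support of one is linked to a site in the support of another.

\begin{theorem}\label{thmgrowth}
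Assume (I1). Suppose there are finite $\phi,\psi$ such that, with positive probability, $\xi^\phi$ and $\xi^\psi$ both survive and are separated at all times. Then there are a finite configuration $\phi_1$ and an integer $s\geq1$ such that
\begin{equation*}
\PP\Bigl(\int_0^{1+ns}|\xi^{\phi_1}_t|\,dt\geq2^n\Bigr)\geq\frac9{10}\qquad\text{for all }n\geq0 .
\end{equation*}
In particular $r>0$.
\end{theorem}

The proof first finds three populations that survive and stay separated with probability close to one. Each of them soon contains a translate of all three, and the size doubles whenever two of the three copies succeed. The resulting two-out-of-three recursion is the one used to find regular subtrees in a branching process \cite{CCD,PD}. It bounds probabilities and not expectations, so no size-biasing appears.\\

We turn to the dependence of $r$ on the rates. For the contact process, $r$ is Lipschitz in the recovery rate \cite[Theorem 1.2(b)]{Sw}. Campailla and Swart \cite[Section 2.4]{CS} leave open the corresponding continuity statement for additive systems, and in particular for the two-stage contact process of \cite{Kr}. The next result needs none of (L), (I1), (I2).

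\begin{theorem}\label{thmcont}
Let $c^1,\dots,c^k$ be $\Gamma$-invariant families of rates that satisfy \eqref{B}, and let $r(\theta)$ be the growth rate of the model with rates $\sum_j\theta_jc^j$. Then $r$ is continuous on $[0,\infty)^k$ and locally Lipschitz on $(0,\infty)^k$.
\end{theorem}

Section \ref{secperc} sets up the coloured paths, and Section \ref{secsep} treats separated populations. Theorem \ref{thmgrowth} is proved in Section \ref{secgrowth}, Theorems \ref{thmunique} and \ref{thmcp} in Section \ref{secunique}, and Theorem \ref{thmcont} in Section \ref{seccont}. Section \ref{secex} contains examples. One of them shows that Theorem \ref{thmcont} does not extend to infinitely many parameters.

\section{Graphical method and coloured paths}\label{secperc}

An \emph{event} is a pair $(e,t)$ in which $t$ is a point of the Poisson process attached to $e$. Let $\mathcal{F}_t$ be the $\sigma$-field generated by the events up to time $t$. In \cite{Fox} the model is first lifted to a multi-colour system, and paths are coloured by primitive types. Here it is enough to use every non-zero type as a colour.

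\begin{definition}
A \emph{path} is a piecewise constant, right-continuous function from a time interval to the set of particles that obeys the following rule. It stays at $(x,a)$ until the next event whose mapping $e$ acts on $(x,a)$. At that event it takes a \emph{step} to a particle $(y,b)$ with $b=e(\delta_x(a))(y)\neq0$.
\end{definition}

A step may leave the particle unchanged, as when a parent persists through a birth. If $e(\delta_x(a))=\underline0$, the path cannot be continued.

\begin{lemma}\label{count}
Fix an initial particle. The expected number of paths on $[0,t]$ with exactly $n$ steps is at most $(Bt)^n/n!$. With $K=4B+1$, the expected number with more than $Kt$ steps is at most $\exp(-(B+1)t)$.
\end{lemma}

\begin{proof}
A path with $n$ steps is specified by $n$ ordered times, together with a mapping and a destination for each step. By \eqref{B} and transitivity, the sum of the rates over the choices at one step is at most $B$. Integrating over the times, and dropping the requirement that no other event acts on the path, gives the first bound. For the second,
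\begin{equation*}
\sum_{n>Kt}\frac{(Bt)^n}{n!}\leq\exp(-Kt)\sum_{n\geq0}\frac{(3Bt)^n}{n!}=\exp(-(B+1)t).\qedhere
\end{equation*}
\end{proof}

The same count shows that only finitely many events in $[0,t]$ act on the paths from a given particle, including the events that end a path. For finite $\phi$ we may therefore define
\begin{equation}\label{rep}
\xi_t^\phi=\bigvee\bigl\{\delta_y(b):\text{a path on $[0,t]$ leads from some particle $(x,\phi(x))$ to $(y,b)$}\bigr\}.
\end{equation}
At any event $(e,t)$, additivity gives $\xi^\phi_t=e(\xi^\phi_{t-})$. So $\xi^\phi$ is the Markov chain with the prescribed rates, and it does not explode. It can be restarted at any time using the same events. We also have $\xi^{\phi\vee\psi}_t=\xi^\phi_t\vee\xi^\psi_t$, and in particular $\xi^\phi_t$ is increasing in $\phi$. By \eqref{rep}, a site is in the support of $\xi^\phi_t$ exactly when a path ends there.\\

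Every $\phi$ lies below the join of the particles $(x,\top)$ over its support. Hence $\EE|\xi^\phi_t|\leq|\phi|\,m_t$, and so $m_{t+u}\leq m_tm_u$. Lemma \ref{count} gives $m_t\leq\exp(Bt)$. The initial particle is left alone up to time $t$ with probability at least $\exp(-Bt)$, so $m_t\geq\exp(-Bt)$. Thus the limit in \eqref{r} exists, and
\begin{equation}\label{inf}
r=\inf_{t>0}\frac1t\log m_t\in[-B,B].
\end{equation}

\begin{proposition}\label{subexp}
Suppose that $S$ is the vertex set of a graph of subexponential growth, and that for some $\ell$ each $e(\delta_x(a))$ is supported within distance $\ell$ of $x$. Then $r\leq0$.
\end{proposition}

\begin{proof}
A path from $o$ with at most $Kt$ steps ends within distance $\ell Kt$ of $o$. By Lemma \ref{count}, $m_t$ exceeds the volume of that ball by at most $1$.
\end{proof}

\section{Separation and independence}\label{secsep}

Populations driven by the same events are in general dependent. The dependence begins only when they cease to be separated.

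\begin{lemma}\label{indep}
Let $\phi_1,\dots,\phi_k$ be finite. The process $(\xi^{\phi_1}_t,\dots,\xi^{\phi_k}_t)$, stopped at the first time it is not separated, has the same law as a tuple of $k$ independent processes with these initial states, stopped by the same rule.
\end{lemma}

\begin{proof}
Both tuples are non-explosive Markov chains on a countable set, so it suffices to compare their jump rates out of a separated state. A finite configuration $\psi$ is the join of the particles $(x,\psi(x))$ over its support. If $e$ acts on none of these, then $e(\psi)=\psi$ by additivity. A mapping that changes two coordinates must therefore act on a particle in each of them, and then the two supports contain linked sites. Hence in a separated state each mapping with positive rate changes at most one coordinate, and the jump rates agree.
\end{proof}

Define
\begin{equation*}
d(\phi_1,\dots,\phi_k)=\PP\bigl(\xi^{\phi_1},\dots,\xi^{\phi_k}\text{ all survive and are separated at all times}\bigr).
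\end{equation*}
This quantity is unchanged if one $g\in\Gamma$ is applied to all of its arguments. By Lemma \ref{indep}, it is also unchanged if the processes are run independently.\\

The next lemma says that a surviving population produces every finite pattern somewhere. For the contact process, a statement of this kind is used in \cite{Sw}. For finite $\phi$ and $\chi$, let
\begin{equation*}
\sigma(\phi,\chi)=\min\{n\in\mathbb{N}:\xi^\phi_n\geq g\chi\text{ for some }g\in\Gamma\}.
\end{equation*}
When this stopping time is finite, we choose such a $g$ by a fixed rule from the configuration at that time.

\begin{lemma}\label{pattern}
Under (I1), $\sigma(\phi,\chi)<\infty$ almost surely on the event that $\xi^\phi$ survives.
\end{lemma}

\begin{proof}
There are finitely many types, $\Gamma$ is transitive, and the process is increasing in its initial state. So (I1) gives $\eta>0$ such that, from any non-zero finite configuration, the process dominates a translate of $\chi$ at time $1$ with probability at least $\eta$. By the Markov property, $\PP(\sigma(\phi,\chi)>n,\ \xi^\phi_n\neq\underline0)\leq(1-\eta)^n$.
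\end{proof}

We can now pass from two populations with positive probability to three with high probability.

\begin{lemma}\label{three}
Assume (I1), and suppose that $d(\phi,\psi)>0$ for some finite $\phi,\psi$. For every $\epsilon>0$ there are finite $\phi_1,\phi_2,\phi_3$ with $d(\phi_1,\phi_2,\phi_3)\geq1-\epsilon$.
\end{lemma}

\begin{proof}
Let $D$ be the event whose probability is $d(\phi,\psi)$. On $D$, the Markov property gives
\begin{equation*}
\PP(D\mid\mathcal{F}_n)=d(\xi^\phi_n,\xi^\psi_n).
\end{equation*}
By L\'evy's zero-one law, the left side tends to $1$ almost surely on $D$. So $d$ takes values arbitrarily close to $1$ on pairs. After changing $\phi$ and $\psi$, and $D$ with them, we may assume that $\PP(D)=d(\phi,\psi)\geq1-\epsilon/2$.

Let $\sigma=\sigma(\phi,\phi\vee\psi)$, which is almost surely finite on $D$ by Lemma \ref{pattern}, and let $g$ be the chosen symmetry. At time $\sigma$, start processes from $g\phi$ and from $g\psi$. Let $D'$ be the event that $\sigma<\infty$ and that these two processes survive and stay separated. By the strong Markov property, $\PP(\{\sigma<\infty\}\setminus D')\leq\epsilon/2$. Hence $\PP(D\cap D')\geq1-\epsilon$.

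Both new processes stay below $\xi^\phi$, so on $D$ each of them stays separated from $\xi^\psi$. Thus on $D\cap D'$ the three processes started at time $\sigma$ from $g\phi$, $g\psi$ and $\xi^\psi_\sigma$ all survive and stay separated. Conditioning on $\mathcal{F}_\sigma$ gives
\begin{equation*}
\EE\bigl[d(g\phi,g\psi,\xi^\psi_\sigma);\ \sigma<\infty\bigr]\geq1-\epsilon ,
\end{equation*}
so some value of the random triple has the required property.
\end{proof}

\section{Exponential growth}\label{secgrowth}

We measure a population by its spacetime volume
\begin{equation*}
V_t(\phi)=\int_0^t|\xi^\phi_u|\,du .
\end{equation*}
It is increasing in $t$ and in $\phi$, and it adds over populations with disjoint supports.

\begin{proof}[Proof of Theorem \ref{thmgrowth}]
Apply Lemma \ref{three} with $\epsilon=1/50$, and put $\chi=\phi_1\vee\phi_2\vee\phi_3$ and $\sigma_i=\sigma(\phi_i,\chi)$. Each $\xi^{\phi_i}$ survives with probability at least $1-\epsilon$. By Lemma \ref{pattern} there is therefore an integer $s\geq1$ with
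\begin{equation*}
\PP(\sigma_i>s)\leq2\epsilon\qquad(i=1,2,3).
\end{equation*}
Set $t_n=1+ns$ and
\begin{equation*}
f_n=\max_{i}\ \PP\bigl(V_{t_n}(\phi_i)<2^n\bigr).
\end{equation*}
A surviving process has $V_1\geq1$, so $f_0\leq\epsilon$.

Let $E_n$ be the event that $\xi^{\phi_1},\xi^{\phi_2},\xi^{\phi_3}$ are separated at all times and that $V_{t_n}(\phi_i)\geq2^n$ for at least two values of $i$. By Lemma \ref{indep}, we may compute $\PP(E_n)$ with three independent processes. For these, separation fails with probability at most $\epsilon$, and the probability that two or more of the volumes are less than $2^n$ is at most $3f_n^2$. Hence $\PP(E_n)\geq1-\epsilon-3f_n^2$.

Return to the processes driven by common events. On $E_n$ their supports are disjoint at all times, so additivity gives
\begin{equation*}
V_{t_n}(\chi)=\sum_{i=1}^3V_{t_n}(\phi_i)\geq2^{n+1}.
\end{equation*}
It follows that
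\begin{equation}\label{double}
\PP\bigl(V_{t_n}(\chi)<2^{n+1}\bigr)\leq\epsilon+3f_n^2 .
\end{equation}

On $\{\sigma_i\leq s\}$, the process $\xi^{\phi_i}$ dominates a process started at time $\sigma_i$ from a translate of $\chi$. Given $\mathcal{F}_{\sigma_i}$, the volume of the latter during $[\sigma_i,\sigma_i+t_n]$ has the law of $V_{t_n}(\chi)$. Since $\sigma_i+t_n\leq t_{n+1}$, the bound \eqref{double} yields
\begin{equation*}
f_{n+1}\leq3\epsilon+3f_n^2 .
\end{equation*}
If $f_n\leq1/10$, the right side is at most $9/100$. By induction $f_n\leq1/10$ for every $n$, which is the first assertion.

Finally, for every $\rho>\max(r,0)$ there is a constant $C$ such that
\begin{equation*}
\frac9{10}\,2^n\leq\EE V_{t_n}(\phi_1)\leq|\phi_1|\int_0^{t_n}m_u\,du\leq C\exp(\rho t_n)\qquad(n\geq0).
\end{equation*}
Hence $\rho\geq(\log2)/s$ for every such $\rho$, and so $r\geq(\log2)/s>0$.
\end{proof}

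\section{Uniqueness}\label{secunique}

\begin{proof}[Proof of Theorem \ref{thmunique}]
We may assume that some finite configuration survives with positive probability, since otherwise there is nothing to prove. By (I1), every particle then survives with positive probability. By (I2), the processes started from any two particles merge with positive probability. By (L) and transitivity, there are only finitely many pairs of particles at linked sites, up to symmetry. So, using monotonicity, there is $\eta>0$ such that the processes started from any two finite configurations that are not separated merge with probability at least $\eta$.

Since $r\leq0$, Theorem \ref{thmgrowth} shows that $d$ vanishes on all pairs. Define
\begin{equation*}
\tau_n=\inf\{t\geq n:\ \xi^\phi_t\text{ and }\xi^\psi_t\text{ are not separated}\}.
\end{equation*}
The probability that both processes survive and $\tau_n=\infty$ is $\EE\,d(\xi_n^\phi,\xi_n^\psi)=0$. Thus, almost surely on joint survival, every $\tau_n$ is finite.

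Let $M$ be the event that $\xi^\phi$ and $\xi^\psi$ merge. By the strong Markov property,
\begin{equation*}
\PP(M\mid\mathcal{F}_{\tau_n})\geq\eta\qquad\text{on }\{\tau_n<\infty\}.
\end{equation*}
The times $\tau_n$ increase to infinity, so the left side converges almost surely to the indicator of $M$. Hence $M$ occurs almost surely on joint survival.
\end{proof}

\begin{remark}
The second paragraph of the proof also applies to two independent copies of the process. So if (I1) holds and $r\leq0$, two independent copies that both survive occupy linked sites at arbitrarily large times.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmcp}]
Take $S=\Lambda$, let $\Gamma$ be the group of left translations, and let $F=\{0,1\}$. Recovery at $x$ and infection from $x$ to $y$ are additive mappings, and each acts only on the particle at $x$. So \eqref{B} holds, and a site is linked only to itself.

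By the first half of \eqref{irr} and induction, all sites of a finite set can be infected from one common site. With positive probability the necessary infections occur in order during $[0,1]$, with no recovery at the sites involved. Translating the common site to $o$ gives (I1). The second half of \eqref{irr} gives (I2) in the same way.

Let $u=(x,s)$ and $v=(y,t)$ have rational times $s\leq t$. Condition on the events up to time $t$, and apply Theorem \ref{thmunique} to $\{y\}$ and the set of sites reached from $u$ at time $t$. This proves the first statement for such $u,v$, and there are only countably many of them. For an arbitrary point $(x,s)$ there is a rational $s'>s$ such that no event acts on the particle at $x$ during $(s,s']$. The points $(x,s)$ and $(x,s')$ then have the same descendants after time $s'$. So the first statement holds for all $u,v$.

The second statement follows by duality. Reversing time and the direction of the infection arrows gives the graphical construction for the rates $a^\dagger(x,y)=a(y,x)$. These also satisfy \eqref{irr}. They have the same growth rate, because the probability that $(o,0)\to(y,t)$ equals the probability that $(y^{-1},0)\to(o,t)$, and summing over $y$ shows that $m_t$ is the same for $a$ and $a^\dagger$. Now apply the first statement to $a^\dagger$.
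\end{proof}

\section{Continuity of the growth rate}\label{seccont}

To bound $r$ from below after a change of rates, we keep one path for each occupied site and estimate the chance that it remains a path. Lemma \ref{count} allows us to use only paths with a linear number of steps.

\begin{proof}[Proof of Theorem \ref{thmcont}]
Use separate Poisson processes for the $k$ families of rates, and put $B_0=\sum_jB(c^j)$. Given the events for a parameter $\theta$, we obtain the events for $\theta'$ as follows. If $\theta_j'<\theta_j$, delete each event of family $j$ independently with probability $1-\theta'_j/\theta_j$. If $\theta'_j>\theta_j$, add independent events at rates $(\theta_j'-\theta_j)c^j$. All paths below start from $(o,\top)$ at time $0$.\\

\emph{Lower bound.} Let $0<\epsilon<1$, and suppose that
\begin{equation}\label{near}
(1-\epsilon)\theta_j\leq\theta'_j\leq\theta_j+\epsilon\qquad(1\leq j\leq k).
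\end{equation}
Let $B$ and $K=4B+1$ be the constants for $\theta$. Condition on the $\theta$-events. For each site at which a $\theta$-path on $[0,t]$ with at most $Kt$ steps ends, choose one such path.

A chosen path is also a $\theta'$-path if none of its steps is deleted and no added event acts on it. Each step is deleted with probability at most $\epsilon$, and added events act on any given particle at total rate at most $\epsilon B_0$. So the conditional probability that it is a $\theta'$-path is at least $(1-\epsilon)^{Kt}\exp(-\epsilon B_0t)$.

By Lemma \ref{count} and the bound $m_t(\theta)\geq\exp(-Bt)$, the expected number of chosen paths is at least $(1-\exp(-t))\,m_t(\theta)$. They end at distinct sites, so
\begin{equation*}
m_t(\theta')\geq(1-\epsilon)^{Kt}\exp(-\epsilon B_0t)\,(1-\exp(-t))\,m_t(\theta).
\end{equation*}
Taking logarithms, dividing by $t$ and letting $t\to\infty$, we get
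\begin{equation}\label{lower}
r(\theta')\geq r(\theta)+K\log(1-\epsilon)-\epsilon B_0 .
\end{equation}
For fixed $\theta\in[0,\infty)^k$ and $\epsilon$, condition \eqref{near} holds for all $\theta'\in[0,\infty)^k$ close to $\theta$. Hence $r$ is lower semicontinuous. On a compact subset of $(0,\infty)^k$ the constant $K$ is bounded, and \eqref{near} holds with $\epsilon$ a constant multiple of $\Delta=\max_j|\theta_j-\theta'_j|$. Using \eqref{lower} in both directions shows that $r$ is locally Lipschitz on $(0,\infty)^k$.\\

\emph{Upper bound.} Let $B'$ be the constant \eqref{B} for $\theta'$. A $\theta'$-path that is not a $\theta$-path either has an added event among its steps, or is acted on by a deleted event. Counting as in Lemma \ref{count}, the expected number of paths of the first kind is at most
\begin{equation*}
\sum_{n\geq1}n\,\frac{(\Delta B_0t)(B't)^{n-1}}{n!}=\Delta B_0t\exp(B't).
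\end{equation*}
The deleted events form a Poisson process independent of the $\theta'$-events, and they act on any given particle at rate at most $\Delta B_0$. So the same bound holds for paths of the second kind. Therefore
\begin{equation*}
m_t(\theta')\leq m_t(\theta)+2\Delta B_0t\exp(B't).
\end{equation*}
By \eqref{inf}, $\limsup_{\theta'\to\theta}r(\theta')\leq t^{-1}\log m_t(\theta)$ for every $t>0$. Letting $t\to\infty$ shows that $r$ is upper semicontinuous.
\end{proof}

\section{Examples}\label{secex}

\subsection{Two-Stage Contact Process}
This model \cite{Kr} has types $0<1<2$, for vacant, young and adult, and the join is the maximum. In the form studied in \cite{CS} on a countable group, the mappings are
\begin{itemize}
\item $1\to2$ at rate $\gamma$,
\item $1\to0$ at rate $\delta_1$, and $2\to1$ at rate $\delta_1'$,
\item death of either type at rate $\delta_2$,
\item birth of a $1$ at a vacant site $y$ from a $2$ at $x$, at rate $\lambda a(x,y)$.
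\end{itemize}
Each is additive and acts on particles at only one site. By Theorem \ref{thmcont}, $r$ is continuous in $(\lambda,\gamma,\delta_1,\delta_1',\delta_2)\in[0,\infty)^5$. This is the statement left open in \cite{CS}. If $\lambda,\gamma>0$ and $a$ satisfies \eqref{irr}, then (I1) and (I2) hold as for the contact process, so Theorem \ref{thmunique} applies whenever $r=0$.

\subsection{Contact Process with Stirring or Voting}
Take a finite-range contact process satisfying \eqref{irr} on a Cayley graph of subexponential growth, for instance that of the Heisenberg group or the Grigorchuk group. Along the edges, add stirring, voter events or coalescing jumps at any invariant rates, which need not be symmetric. All these mappings are additive, and linked sites are equal or adjacent. The infections alone give (I1) and (I2), and $r\leq0$ by Proposition \ref{subexp}. So surviving populations merge, for all values of the rates. Stirring jumps between incomparable states, so these models need not preserve positive correlations, which the block construction in \cite{Fox} requires.

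\subsection{Failure of Uniqueness}
Hypothesis (I1) cannot be dropped from Theorem \ref{thmunique}. Coalescing random walks on $\mathbb{Z}^3$ are additive, have $r=0$, and satisfy (L) and (I2). Yet two walkers avoid each other forever with positive probability.

The assumption on $r$ cannot be dropped either. On a regular tree, in the phase where the contact process survives globally but not locally, the probability of ever infecting a given site at distance $n$ tends to $0$ \cite[Part I, Section 4]{Li}. So the processes started from two distant sites can both survive without either of them reaching the midpoint.

\subsection{Infinitely Many Parameters}
The growth rate is not continuous with respect to the distance $B(|c-c'|)$ between families of rates. Let $S$ be the free abelian group whose basis is a disjoint union of finite sets $X_1,X_2,\dots$. Let $x$ infect $x+v$ at rate $2^{-k}/|X_k|$ for $v\in X_k$, with no recovery. Keeping only $X_1,\dots,X_k$ gives models that converge to the full one in this distance. Each lives on a finitely generated abelian group, so it has growth rate $0$ by Proposition \ref{subexp}. Let $m^k_t$ be its expected size, and put
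\begin{equation*}
I_k=\int_0^\infty m^k_t\exp(-t/4)\,dt .
\end{equation*}

We choose the sizes $|X_k|$ inductively so that $I_k>2^{k+1}$. To start, $I_0=4$. Suppose $I_k>2^{k+1}$, and let $|X_{k+1}|\to\infty$. With probability tending to $1$, no element of $X_{k+1}$ is used by two births before time $t$. On that event, each such birth starts an independent copy of the $k$th model in a new coset. Hence $\liminf m^{k+1}_t\geq M_t$, where
\begin{equation*}
M_t=m^k_t+2^{-k-1}\int_0^tm^k_uM_{t-u}\,du .
\end{equation*}
The integral $J=\int_0^\infty M_t\exp(-t/4)\,dt$ satisfies $J=I_k+2^{-k-1}I_kJ$, which forces $J=\infty$. By Fatou's lemma, $I_{k+1}>2^{k+2}$ once $|X_{k+1}|$ is large enough.

The full model dominates every truncation, so $\int_0^\infty m_t\exp(-t/4)\,dt=\infty$. Its growth rate is therefore at least $1/4$.

\end{document}
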